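\documentclass[aps,onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\artanh}{\operatorname{artanh}}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Range of exactness of the Thouless, Anderson, and Palmer free energy
and of its hierarchical extension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Gibbs potential of the Sherrington-Kirkpatrick model, the
Legendre transform of the free energy in all local fields, at prescribed
magnetizations $m_i$ independent of the couplings. We prove that it has a
self-averaging limit at every temperature. We then give a necessary and
sufficient condition for this limit to equal the hierarchical extension of the
free energy of Thouless, Anderson, and Palmer (TAP). The condition holds at all
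temperatures if $|m_i|\le1/3$. If $|m_i|\le1/\sqrt3$, the classical TAP formula
is exact in the whole region allowed by Plefka's first condition. The constant
$1/\sqrt3$ is sharp: for every larger uniform magnetization there are
temperatures at which both of Plefka's conditions hold, and yet neither the
classical nor the hierarchical formula gives the Gibbs potential.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Thouless, Anderson, and Palmer (TAP) described the Sherrington-Kirkpatrick (SK)
model by a function of the local magnetizations $m_i$ \cite{TAP}.
Thermodynamics has its own function of these variables. It is the Gibbs
potential, whose derivatives are the fields that produce the given
magnetizations in equilibrium. Plefka obtained the TAP free energy as the
second-order expansion of the Gibbs potential in the couplings \cite{Plefka82}.
He was led to two conditions for neglecting the remainder,
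\begin{equation}\label{eq:plefka}
\frac{\beta^2}N\sum_i(1-m_i^2)^2\le1\ ,\qquad
\frac{2\beta^2}N\sum_i m_i^2(1-m_i^2)\le1\ .
\end{equation}
The first is generally accepted. The relevance of the second was disputed
\cite{Owen}, while Plefka has argued that it is necessary and probably not
sufficient \cite{Plefka20}. Gufler, Schertzer, and Schmidt proved that, for
magnetizations independent of the couplings, it governs an outlying eigenvalue
of the Hessian of the TAP function \cite{GSS}.

Jani\v s proposed a continuation of the TAP theory beyond the first condition
\cite{Janis}. He introduced real replicas, required them to share the same
local magnetizations, and arrived at a hierarchical free energy with overlap
susceptibilities as additional order parameters. He argued that this functional
describes a single stable equilibrium state, and that the classical theory
suffices when the first condition holds.

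The hierarchical functional now has a rigorous meaning. Following Subag's work
on spherical models \cite{Subag}, Chen, Panchenko, and Subag proved that it is
the free energy of many replicas constrained to have orthogonal deviations from
$m$ \cite{CPS}. They showed that its maximum over suitable spheres is the SK
free energy, and they characterized when it reduces to the classical form.
Other rigorous work also concerns maxima and critical points of TAP-type
functions \cite{CP,Gayrard,Boursier,Pei,BBF}. These results do not decide
whether the functional is the Gibbs potential at a given $m$. The orthogonality
constraint excludes mixtures of macroscopically different states with average
magnetization $m$, and such mixtures may be thermodynamically preferable. To
our knowledge the Gibbs potential has not been determined in the glass phase,
except at $m=0$, and no sharp range of validity of Plefka's identification has
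been proved.

In this paper we address these questions for magnetizations prescribed
independently of the couplings. We prove that the Gibbs potential has a
thermodynamic limit and reduce its equality with the hierarchical free energy
to a maximization in one variable. Our main result is that the equality holds
\emph{at every temperature} when $|m_i|\le1/3$. The hierarchical TAP equations
then give the true conjugate fields. For $|m_i|\le1/\sqrt3$ the classical
theory is exact all the way to the first condition in Eq.~\eqref{eq:plefka}.
For larger magnetizations the second condition is needed, the two conditions
together are not sufficient, and the hierarchical theory is itself incomplete.
Near saturation it fails already at $\beta$ of order $\ln[1/(1-m)]$, although
Eq.~\eqref{eq:plefka} allows $\beta$ of order $(1-m)^{-1/2}$.

Section~\ref{sec:tap} fixes the notation and collects the known results that we
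use. The thermodynamic limit and the criterion of exactness are derived in
Sec.~\ref{sec:replicas}. We verify the criterion for moderate magnetizations in
Sec.~\ref{sec:exact} and find its violations in Sec.~\ref{sec:fail}.
Section~\ref{sec:end} contains a summary. Two appendices deal with the Parisi
formula and the Parisi equation.

\section{Gibbs potential and the hierarchical TAP free energy}\label{sec:tap}

Let $J$ be a symmetric matrix with independent centered Gaussian entries of
variance $1/N$ above the diagonal and $2/N$ on it. We set
$H(x)=\frac12x\cdot Jx$, so that $\E H(x)H(y)=(x\cdot y)^2/2N$. On Ising
configurations the diagonal only adds a constant of order one. All potentials
below are the physical ones multiplied by $-\beta$. With
$Z_N(h)=\sum_{\sigma\in\{\pm1\}^N}e^{\beta H(\sigma)+h\cdot\sigma}$, the Gibbs
potential is
\begin{equation}\label{eq:G}
G_N(m)=\inf_{h\in\mathbb R^N}\left[\ln Z_N(h)-h\cdot m\right]
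=\max_{P:\ \E_P\sigma=m}\left[\beta\,\E_PH+\Ent P\right]\ .
\end{equation}
Here $P$ is a probability distribution on configurations and $\Ent P$ is its
entropy. The function $G_N$ is concave. For $m\in(-1,1)^N$ the infimum is
attained at the conjugate field $h^\star=-\nabla G_N(m)$, the unique field in
which the full Gibbs state has magnetizations $m$.

Unless a statement is said to be uniform in $m$, we assume that $m$ is
nonrandom, that $\max_i|m_i|$ stays bounded away from one, and that the
empirical distribution $\mu_m$ of the $m_i$ converges to a law $\mu$. Brackets
$\av{\cdot}$ denote the average of a single magnetization over $\mu$. Limits
and $o(N)$ terms are understood in probability. In particular $H(m)=o(N)$ and
$\|J\|\to2$. We write
\begin{equation}
q=\av{m^2}\ ,\qquad \kappa=\beta^{-2}\ ,\qquad L=\beta^2(1-q)\ .
\end{equation}
If $\mathcal S(m)$ is the entropy of one spin with mean $m$, the classical TAP
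value and the thresholds in Eq.~\eqref{eq:plefka} are
\begin{equation}
f_{TAP}=\av{\mathcal S(m)}+\frac{\beta^2}4(1-q)^2\ ,\qquad
\beta_1^{-2}=\av{(1-m^2)^2}\ ,\qquad \beta_2^{-2}=2\av{m^2(1-m^2)}\ .
\end{equation}

An order parameter is a nondecreasing right-continuous function $\zeta$ with
values in $[0,1]$. Let $\Phi_\zeta(s,x)$ solve the Parisi equation
\begin{equation}\label{eq:pde}
\partial_s\Phi=-\tfrac12\left(\Phi_{xx}+\zeta(s)\Phi_x^2\right)\ ,\qquad
\Phi(L,x)=\ln2\cosh x\ .
\end{equation}
The hierarchical free energy is $F_N(m)=\beta H(m)+Nf(\mu_m)$, where
\begin{equation}\label{eq:f}
f=f(\mu)=\min_\zeta\left\{\av{\inf_x\left[\Phi_\zeta(0,x)-mx\right]}
-\frac12\int_0^L(q+\kappa s)\zeta(s)\,ds\right\}\ .
\end{equation}
The choice $\zeta\equiv1$ gives $f_{TAP}$. The $K$-level functional of
Ref.~\cite{Janis}, with parameters $\chi_l$ and $\nu_l\le1$, corresponds to
$\zeta=\nu_l$ on $[\beta^2\chi_{l+1},\beta^2\chi_l)$ and $\zeta=1$ above
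$\beta^2\chi_1$. For any $\zeta$ we define the internal field $\eta$ and the
local susceptibility $\chi$ by
\begin{equation}
\Phi_x(0,\eta(m))=m\ ,\qquad \chi(m)=\Phi_{xx}(0,\eta(m))\ .
\end{equation}

We use three results of Ref.~\cite{CPS}.

(i) Let $\mathcal B_n(m,\delta)$ consist of the $n$-tuples of configurations
with $|m\cdot(\sigma^a-m)|<\delta N$ and
$|\sigma^a\cdot\sigma^b-m\cdot m|<\delta N$ for $a\ne b$. Given $\epsilon>0$,
if $\delta$ is small and $n$ is large, then with probability tending to one
\begin{equation}\label{eq:cps}
\sup_{m\in[-1,1]^N}\bigg|\frac1n\ln\sum_{\mathcal B_n(m,\delta)}
e^{\beta\sum_aH(\sigma^a)}-F_N(m)\bigg|\le\epsilon N\ .
\end{equation}

(ii) The minimizer $\zeta_*$ in Eq.~\eqref{eq:f} is unique. By compactness it
depends continuously on $\mu$. Unless stated otherwise, $\Phi$, $\eta$, and
$\chi$ refer to $\zeta_*$.

(iii) On $(-1,1)^N$ one has
$-\partial F_N/\partial m_i=\eta(m_i)+\beta^2\av{\chi}m_i-\beta(Jm)_i$, with
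$\eta$, $\chi$, and the average computed for $\mu_m$.

We also need the stationarity conditions, which are of the standard kind
\cite{AC1,JT}. They are derived in Appendix~\ref{app:pde} and give
\begin{equation}\label{eq:stat}
\av{\chi}=\kappa A\quad\text{with}\quad A=\int_0^L\zeta_*\,ds\ ,\qquad
\av{\chi^2}\le\kappa\ ,\qquad \chi(m)\le1-m^2\ .
\end{equation}
The hierarchical TAP equations, solved for the external field, therefore read
\begin{equation}\label{eq:h}
h^\circ_i=\eta(m_i)+Am_i-\beta(Jm)_i\ .
\end{equation}
For $\zeta_*\equiv1$ we have $\eta=\artanh m$ and $A=\beta^2(1-q)$, and these
are the classical TAP equations.

\section{Real replicas and the exact Gibbs potential}\label{sec:replicas}

\subsection{Thermodynamic limit}

The field $h^\star$ depends on $J$ in an unknown way, so the Parisi formula
cannot be applied to Eq.~\eqref{eq:G} directly. Real replicas remove the field.
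We prescribe only their sitewise average, and leave the individual replicas
free to have different magnetizations.

For an integer $\nu$ let $a_j$, $j=1,\dots,\nu$, be a point of the grid
$\{-1+2k/\nu:\ 0\le k\le\nu\}$ nearest to the $j/\nu$ quantile of $\mu$. Let
$\mathcal F_\nu$ be the vector-spin Parisi value, Eq.~\eqref{eq:vector}, for
$\nu$ equally frequent types of sites, where type $j$ carries the counting
measure on $\{\tau\in\{\pm1\}^\nu:\ \sum_b\tau^b=\nu a_j\}$.

\begin{theorem}\label{th:limit}
For all $\beta$ and $\mu$, $G_N(m)/N$ converges to a nonrandom limit $g$, and
$|g-\mathcal F_\nu/\nu|\le5(1+2\beta)\nu^{-1/4}$ for every $\nu$.
\end{theorem}

The proof uses a coupling estimate. Suppose that two random configurations of
$M$ spins differ on average in a fraction $d$ of the spins. The conditional
entropy of either, given the other, is at most $M$ times the binary entropy of
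$d$. Their entropies hence differ by at most $2M\sqrt d$. By the Cauchy-Schwarz
inequality their mean energies differ by at most $2\|J\|M\sqrt d$. The
expression maximized in Eq.~\eqref{eq:G} thus changes by at most $K_JM\sqrt d$,
where $K_J=2(1+\beta\|J\|)$. Random flips can change the mean from $m$ to $m'$
with $d=\|m-m'\|_1/2N$. Uniformly on the cube, therefore,
\begin{equation}\label{eq:cont}
|G_N(m)-G_N(m')|\le K_JN\sqrt{\|m-m'\|_1/2N}\ .
\end{equation}

If all $m_i$ lie on the grid, then
\begin{equation}\label{eq:nu}
0\le G_N(m)-\frac1\nu\ln\sum_{\sigma^1+\dots+\sigma^\nu=\nu m}
e^{\beta\sum_aH(\sigma^a)}\le K_JN\nu^{-1/4}\ .
\end{equation}
Indeed, the sum is at most $Z_N(h)^\nu e^{-\nu h\cdot m}$ for every $h$. For
the other inequality, draw $\nu$ independent samples from the maximizer $P$ in
Eq.~\eqref{eq:G}. At each site flip the least number of spins needed to satisfy
the constraint. The expected fraction of flips is at most $1/(2\sqrt\nu)$. The
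resulting law is a trial distribution for the constrained sum, and the coupling
estimate with $M=\nu N$ applies.

A general $m$ is within $\ell^1$ distance $3N/\nu+o(N)$ of a vector taking the
values $a_j$ in equal proportions. For that vector the logarithm in
Eq.~\eqref{eq:nu} is $N\mathcal F_\nu+o(N)$ by Appendix~\ref{app:parisi}. Hence
$|G_N(m)/N-\mathcal F_\nu/\nu|\le5(1+2\beta)\nu^{-1/4}+o(1)$ for each $\nu$.
It follows that $\mathcal F_\nu/\nu$ is a Cauchy sequence, and
Theorem~\ref{th:limit} is proved.

\subsection{Criterion of exactness}

To decide whether $g=f$ we do not have to evaluate $\mathcal F_\nu$. We put the
system in the field \eqref{eq:h} and ask whether the state with magnetizations
$m$ dominates. With $\tau=\sigma-m$,
\begin{equation}\label{eq:recenter}
\beta H(\sigma)+h^\circ\cdot\tau=\beta H(m)+\beta H(\tau)
+\sum_i\left[\eta(m_i)+Am_i\right]\tau_i\ .
\end{equation}
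This is an SK model with spins $\tau_i$ in a nonrandom field. We label its
configurations by the number $t$ defined through $m\cdot\tau=N\kappa t/2$. In
Appendix~\ref{app:parisi} we show that
\begin{equation}\label{eq:supW}
\frac1N\left[\ln Z_N(h^\circ)-h^\circ\cdot m\right]\to\sup_{t\le L}W(t)\ ,
\qquad W(t)=\inf_{\zeta,y}\mathcal W(t,\zeta,y)\ ,
\end{equation}
where $\zeta$ is an order parameter on $[t,L]$, $y$ is real, and
\begin{equation}\label{eq:W}
\mathcal W(t,\zeta,y)=\av{\Phi_\zeta(t,\eta+ym)-m(\eta+ym)}
+\frac{\kappa t}2(A-y)-\frac12\int_t^L(q+\kappa s)\zeta\,ds\ .
\end{equation}
Here $\eta$ and $A$ stay fixed at their values for $\zeta_*$. Comparison with
Eq.~\eqref{eq:f} gives $\mathcal W(0,\zeta,y)\ge f$, with equality at
$(\zeta_*,0)$. Thus $W(0)=f$.

\begin{theorem}\label{th:criterion}
Always $f\le g\le\sup_tW(t)$. The equality $g=f$ holds if and only if
$W(t)\le W(0)$ for all $t\le L$. In that case $\|h^\star-h^\circ\|_1=o(N)$.
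\end{theorem}

The upper bound on $g$ is the choice $h=h^\circ$ in Eq.~\eqref{eq:G}. For the
lower bound, take the Gibbs distribution on $\mathcal B_n(m,\delta)$ and
average its $n$ marginals. The average has a mean $m'$ with
$|m'-m|^2\le(4/n+3\delta)N$. Entropy is subadditive and concave, so the
normalized logarithm in Eq.~\eqref{eq:cps} is at most $G_N(m')$.
Equation~\eqref{eq:cont} now yields
\begin{equation}\label{eq:lower}
G_N\ge F_N-o(N)\quad\text{uniformly on }[-1,1]^N\ .
\end{equation}
This proves $f\le g$ and the sufficiency of the criterion.

Suppose now that $g=f$. Take $v\in[-1,1]^N$ and a small $\epsilon>0$.
Concavity, Eq.~\eqref{eq:lower}, and properties (ii) and (iii) give
\[
G_N(m)-\epsilon\,h^\star\cdot v\ge G_N(m+\epsilon v)
\ge F_N(m)-\epsilon\,h^\circ\cdot v-\epsilon\,\omega(\epsilon)N-o(N)\ ,
\]
uniformly in $v$, with $\omega(\epsilon)\to0$ as $\epsilon\to0$. We choose
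$v_i=\operatorname{sgn}(h^\star_i-h^\circ_i)$, let $N\to\infty$, and then let
$\epsilon\to0$. This gives $\|h^\star-h^\circ\|_1=o(N)$. The function
$\ln Z_N(h)-h\cdot m$ is $2$-Lipschitz in the $\ell^1$ norm. Hence
$\sup_tW(t)=g=W(0)$, which completes the proof.

\section{Exactness of the TAP theory at moderate magnetizations}
\label{sec:exact}

We say that the classical theory is \emph{complete} if $g=f=f_{TAP}$. By
Theorem~\ref{th:criterion} it then gives both the potential and the conjugate
fields. The definition disregards accidental crossings of $g$ and $f_{TAP}$ at
temperatures where $f$ differs from both.

\begin{theorem}\label{th:exact}
(a) If $|m|\le1/3$ on the support of $\mu$, then $g=f$ for every $\beta$.

(b) If $|m|\le1/\sqrt3$ on the support of $\mu$, then $g=f$ whenever
$2\beta^2\av{m^2\chi}\le1$, and in particular for $\beta\le\beta_2$.

(c) If $|m|\le1/\sqrt3$ on the support of $\mu$, the classical theory is
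complete if and only if $\beta\le\beta_1$. For $\beta_1<\beta\le\beta_2$ one
has $g=f<f_{TAP}$.
\end{theorem}

We must show that $W(t)\le f$ for all $t$ without knowing $\zeta_*$. We do so
with single-site inequalities valid for \emph{every} order parameter. The
optimality of $\zeta_*$ enters only through Eq.~\eqref{eq:stat}. It suffices to
prove these inequalities for step functions, since $\Phi_\zeta$ and its
$x$-derivatives are continuous under $L^1$ convergence of $\zeta$ \cite{AC1}.
By symmetry we may take $m\ge0$.

We regard the susceptibility as a function of the magnetization and define
$C(s,\Phi_x(s,x))=\Phi_{xx}(s,x)$ and $p(s,u)=-\frac12C_u(s,u)$. The function
$C$ is even and positive on $(-1,1)$ and vanishes at $u=\pm1$. For step
functions $\zeta$,
\begin{equation}\label{eq:shape}
\partial_sC=C^2(p_u-\zeta)\ ,\qquad p_u\ge\zeta\ ,\qquad
p_{uu}\ge0\ \text{ for }u\ge0\ .
\end{equation}
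Shape inequalities of this kind, and their proof by the maximum principle, come
from Lopatto's work on full replica-symmetry breaking \cite{Lopatto}; see also
Ref.~\cite{ChenFRSB}. We claim no novelty for Eq.~\eqref{eq:shape}, but prove
it in Appendix~\ref{app:pde}. Since $p(s,0)=0$ and $C=2\int_u^1p$, convexity of
$p$ gives
\begin{equation}\label{eq:shape2}
0\le p\le up_u\ ,\qquad 2(1-u)p+(1-u)^2p_u\le C\qquad(0\le u<1)\ .
\end{equation}
In particular $\Phi_{xx}$ is nonincreasing in $|x|$.

\subsection{Stability against states of smaller overlap}

We first prove that for $|m|\le1/\sqrt3$ and any order parameter
\begin{equation}\label{eq:inward}
\Phi(0,\eta+z)+\Phi(0,\eta-z)-2\Phi(0,\eta)\le\chi z^2\qquad(z\in\mathbb R)\ .
\end{equation}
If $p(0,m)=0$, the concave function $C(0,\cdot)$ is maximal at $m$ and the
claim is clear. Otherwise put $r=p(0,m)/m$ and $b^2=m^2+\chi/r$. By
Eq.~\eqref{eq:shape2} the ratio $p/u$ is nondecreasing, so $C$ is a concave
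function of $u^2$. It lies below its tangent,
\[
C(0,u)\le r(b^2-u^2)\ .
\]
Letting $u\to1$ shows that $b\ge1$. The function $u(z)=\Phi_x(0,\eta+z)$ solves
$u'=C(0,u)$ with $u(0)=m$. It therefore lies below $b\tanh(z_0+rbz)$ for $z>0$
and above it for $z<0$, where $b\tanh z_0=m$. Put $a=m^2/b^2\le1/3$ and
$w=\tanh(rbz)$. For $z>0$ the addition formula gives
\[
u(z)-u(-z)\le\frac{2b(1-a)w}{1-aw^2}\le2b(1-a)\artanh w=2\chi z\ .
\]
The second inequality holds term by term in powers of $w$, because
$3^{-k}\le1/(2k+1)$. Integration in $z$ proves Eq.~\eqref{eq:inward}.

For $t<0$ we take $y=0$ in Eq.~\eqref{eq:W} and extend $\zeta_*$ by zero to
$[t,0)$. With a standard Gaussian variable $\lambda$,
Eqs.~\eqref{eq:inward} and \eqref{eq:stat} give
\begin{equation}\label{eq:neg}
W(t)-f\le\av{\E\,\Phi(0,\eta+\sqrt{|t|}\lambda)-\Phi(0,\eta)}
-\frac{\kappa A|t|}2\le\frac{|t|}2\left(\av\chi-\kappa A\right)=0\ .
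\end{equation}
This holds at every temperature.

\subsection{Stability against states of larger overlap}

Let $0<t\le L$ and $z_s=\int_0^s\zeta$. Part (a) rests on the following
inequality, valid for $|m|\le1/3$ and any order parameter:
\begin{equation}\label{eq:outward}
\Phi(t,\eta+z_tm)-\Phi(0,\eta)-\tfrac12m^2z_t+\tfrac12\chi t
\le\tfrac12\chi^2\int_0^tz_s\,ds\ .
\end{equation}
To see that it suffices, restrict $\zeta_*$ to $[t,L]$ and take $y=z_t$. We
have $\kappa A=\av\chi$ and $tz_t-\int_0^ts\zeta\,ds=\int_0^tz_s\,ds$. Hence
$\mathcal W-f$ equals the average of the left-hand side of
Eq.~\eqref{eq:outward} minus $\frac\kappa2\int_0^tz_s\,ds$. By
Eq.~\eqref{eq:stat},
\[
W(t)-f\le\tfrac12\left(\av{\chi^2}-\kappa\right)\int_0^tz_s\,ds\le0\ .
\]
Together with Eq.~\eqref{eq:neg} and Theorem~\ref{th:criterion}, this gives
part (a).

We prove Eq.~\eqref{eq:outward} by following the field $x_s$ at which the
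magnetization stays fixed, $\Phi_x(s,x_s)=m$. Write $c(s)=C(s,m)$ and evaluate
$p$ and $p_u$ at $(s,m)$. A dot denotes $d/ds$. Equation~\eqref{eq:pde} gives
\[
\dot x_s=\zeta m-p\ ,\qquad
\frac d{ds}\left[\Phi(s,x_s)-mx_s\right]=-\tfrac12(c+\zeta m^2)\ .
\]
Thus $\eta+z_sm=x_s+d_s$ with $d_s=\int_0^sp\ge0$. The left-hand side of
Eq.~\eqref{eq:outward} becomes $D-\frac12\int_0^t(c-\chi)\,ds$, where
$D=\Phi(t,x_t+d_t)-\Phi(t,x_t)-md_t$. We must therefore show that
\begin{equation}\label{eq:DI}
2D\le I\equiv\int_0^t\left(c-\chi+\chi^2z_s\right)ds\ .
\end{equation}

We introduce the following functions of $s$:
\[
\theta=1-\frac\chi c\ ,\qquad \psi=\chi z_s\ ,\qquad
e=\frac{2\chi d_s}{1-m}\ ,\qquad w=\theta+(1-\theta)\psi\ .
\]
By Eq.~\eqref{eq:shape}, the first three start at zero and are nondecreasing,
and $\dot\theta+\dot\psi=\chi p_u$. Also $\theta<1$. Equation~\eqref{eq:shape2}
becomes
\begin{equation}\label{eq:rates}
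\dot e\le\frac{2m}{1-m}(\dot\theta+\dot\psi)\le\dot\theta+\dot\psi\ ,\qquad
\chi c\ge(1-m)^2(\dot e+\dot\theta+\dot\psi)\ .
\end{equation}
This is the only place where $m\le1/3$ is used. The integrand of $I$ equals
$cw$, so that
\begin{equation}\label{eq:I}
\chi I\ge(1-m)^2\int_0^tw\,(\dot e+\dot\theta+\dot\psi)\,ds\ .
\end{equation}
For $x\ge0$ we have $\Phi_x(t,x_t+x)-m\le\min\{c(t)x,1-m\}$. Integrating over
$0\le x\le d_t$ we obtain
\begin{equation}\label{eq:D}
2\chi D\le\max_{0\le v\le1-m}\left[2\chi vd_t-\frac{\chi v^2}{c(t)}\right]
=(1-m)^2\max_{0\le\alpha\le1}\left[\alpha e-\alpha^2(1-\theta)\right]\ .
\end{equation}
Here and below, quantities outside integrals are taken at $s=t$.

It remains to compare Eqs.~\eqref{eq:I} and \eqref{eq:D}. Fix
$\alpha\in(0,1]$ and put $a=(1-\theta/\alpha)_+$ and $b=(1-\psi/\alpha)_+$.
Then
\[
(\alpha-w)_+\le\alpha ab\ .
\]
Indeed, $w\ge\alpha$ if $\theta\ge\alpha$ or $\psi\ge\alpha$. In the remaining
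case $\alpha ab=\alpha-\theta-\psi+\theta\psi/\alpha\ge\alpha-w$. The functions
$a$ and $b$ decrease from one, and $2ab\le a^2+b^2$. Therefore
\begin{align*}
2\int_0^t(\alpha-w)_+(\dot\theta+\dot\psi)\,ds
&\le-\alpha^2\int_0^t2ab\,(\dot a+\dot b)\,ds
\le-\alpha^2\int_0^t\frac d{ds}\left(a^2b+\frac{b^3}3\right)ds\\
&\le\alpha^2\,\frac{4-b^3}3\le\alpha^2(2-b)\le\alpha^2+\alpha\psi\ .
\end{align*}
We now use $w\ge\alpha-(\alpha-w)_+$ and $\dot e\le\dot\theta+\dot\psi$ to find
\[
\int_0^tw\,(\dot e+\dot\theta+\dot\psi)\,ds
\ge\alpha(e+\theta+\psi)-\alpha^2-\alpha\psi
\ge\alpha e-\alpha^2(1-\theta)\ .
\]
Since $\alpha$ was arbitrary, Eq.~\eqref{eq:DI} follows and part (a) is proved.

For part (b) we shift the order parameter instead of truncating it. As shown in
Appendix~\ref{app:parisi}, Eq.~\eqref{eq:W} remains an upper bound on $W(t)$ if
the terminal point $L$ in Eqs.~\eqref{eq:pde} and \eqref{eq:W} is replaced by
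$L'\ge L$ and the term $\kappa(L'-L)^2/4$ is added. For $t>0$ take $L'=L+t$,
$\zeta(s)=\zeta_*(s-t)$, and $y=t$. Since $\Phi_{xx}$ is nonincreasing in
$|x|$,
\[
W(t)-f\le\av{\Phi(0,\eta+tm)-\Phi(0,\eta)-tm^2}-\frac{\kappa t^2}4
\le\frac{t^2}4\left(2\av{m^2\chi}-\kappa\right)\ .
\]
With Eq.~\eqref{eq:neg} and $\chi\le1-m^2$ this proves part (b).

\subsection{Reduction to the classical theory}

By uniqueness, $f=f_{TAP}$ if and only if $\zeta_*\equiv1$. The stationarity
condition of Appendix~\ref{app:pde} turns this into the criterion of
Ref.~\cite{CPS},
\begin{equation}\label{eq:RS}
\int_0^r\left(\av{V_m(s)}-\kappa s\right)ds\le0\quad\text{for all }r\in[0,L]\ .
\end{equation}
Here $V_m(s)=\E\tanh^2X_s-m^2$, where $dX=\tanh X\,ds+dB$ starts at
$x=\artanh m$ and $B$ is a Brownian motion. Small $r$ shows that
Eq.~\eqref{eq:RS} requires $\beta\le\beta_1$.

The law of $X_s$ is that of $x+B_s$ with the weight
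$e^{-s/2}\cosh(x+B_s)/\cosh x$, and $V_m'=\E\cosh^{-4}X_s$. Averaging over the
sign of $B_s$ gives
\begin{equation}\label{eq:V}
V_m'(s)=\frac{e^{-s/2}}{\cosh x}\,\E\cosh^{-3}(x+B_s)
=(1-m^2)\,\E\left[e^{-s/2}\cosh B_s\;\varrho^2(1+3m^2-4m^2\varrho)\right]\ ,
\end{equation}
with $\varrho=(1-\tanh^2B_s)/(1-m^2\tanh^2B_s)\in[0,1]$. At fixed $\varrho$ the
expression $\varrho^2(1+3m^2-4m^2\varrho)$ is affine in $m^2$. At
$m^2=0,\frac13,1$ it is at most $1,\frac23,\frac{16}{27}$, respectively. The
weight $e^{-s/2}\cosh B_s$ has mean one. Hence, for all $s\ge0$,
\begin{equation}\label{eq:Vbound}
V_m'(s)\le(1-m^2)\max\left\{1-m^2,\tfrac23\right\}\ .
\end{equation}
For $m^2\le1/3$ the inequality $\beta\le\beta_1$ is thus also sufficient for
Eq.~\eqref{eq:RS}. In this range $2m^2\le1-m^2$, so $\beta_1\le\beta_2$. Part
(c) now follows from part (b).

The constant $1/\sqrt3$ is familiar from a related problem. It corresponds to a
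fraction $\frac12-\frac1{\sqrt{12}}$ of minority spins, the tricritical point
of rank-one estimation with a biased two-point prior \cite{LKZ,Barbier}. It is
also the uniform magnetization at which the multiplicity $2m^2/(1-m^2)$, found
in Ref.~\cite{Janis} at the instability, reaches one.

\section{Incompleteness of the hierarchical theory at large magnetizations}
\label{sec:fail}

\begin{theorem}\label{th:fail}
(a) For any $\mu$, completeness of the classical theory requires both
$\beta\le\beta_1$ and $\beta\le\beta_2$.

(b) Let the magnetization be uniform with $m^2>1/3$, and put
$\beta_3^{-2}=\frac23(1-m^2)$, so that $\beta_2<\beta_3<\beta_1$. There is
$\beta_0<\beta_2$ such that $f_{TAP}=f<g$ for all $\beta_0<\beta\le\beta_3$.

(c) Let the magnetization be uniform with $m=1-2\epsilon$, where $\epsilon>0$
is sufficiently small. The classical theory is complete for
$\beta\le\frac16\ln(1/\epsilon)$. For all $\beta\ge2\ln(1/\epsilon)$ one has
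$g-f\ge\epsilon\beta/3$.
\end{theorem}

For $\beta_0<\beta<\beta_2$ in part (b), both conditions \eqref{eq:plefka} hold
strictly. Part (b) also shows that the constant $1/\sqrt3$ in
Theorem~\ref{th:exact}(b) and (c) cannot be increased.

\subsection{Plefka's second condition}

Assume $f=f_{TAP}$, which already forces $\beta\le\beta_1$. We need a lower
bound on $W(t)$ near $t=0$. For small $y$ define
\[
\ell(y)=\av{\ln\cosh(\eta+ym)-\ln\cosh\eta-ym^2}\ ,\qquad
m'=\tanh(\eta+ym)\ ,
\]
and choose $t$ by $\kappa t/2=\ell'(y)=\av{m(m'-m)}$. Then
$\av{m'^2}-q-\kappa t=\av{(m'-m)^2}\le y^2$. Direct substitution in
Eq.~\eqref{eq:W} gives
\[
\mathcal W(t,1,y)-f=\ell-y\ell'+\beta^2\ell'^2\ .
\]
We bound $\mathcal W$ from below by the tangent inequality \eqref{eq:tangent}
at $\zeta\equiv1$ and $x=\eta+ym$. The term linear in the field vanishes by the
choice of $t$. For any order parameter, $1-\zeta$ is a mixture of indicator
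functions of intervals $[t,t+r)$. Therefore
\begin{equation}\label{eq:Wlower}
W(t)-f\ge\ell-y\ell'+\beta^2\ell'^2-R\ ,\qquad
R=\frac12\sup_{0\le r\le L-t}\int_0^r
\left(y^2+\av{V_{m'}(s)}-\kappa s\right)ds\ .
\end{equation}
With $\ell_2=\av{m^2(1-m^2)}$ and $\ell_3=-2\av{m^4(1-m^2)}$, Taylor expansion
gives
\begin{equation}\label{eq:taylor}
\ell-y\ell'+\beta^2\ell'^2=\frac{\ell_2}2\left(2\beta^2\ell_2-1\right)y^2
+\ell_3\left(\beta^2\ell_2-\frac13\right)y^3+O(y^4)\ .
\end{equation}

Let $\beta>\beta_2$ and $y>0$. The first expectation in Eq.~\eqref{eq:V}
decreases with $|x|$, and $\cosh(\eta+ym)\ge e^{ym^2}\cosh\eta$. Hence
$V'_{m'}\le e^{-ym^2}V'_m$. Since $q>0$, there is $c_0>0$ with
$\av{V_{m'}(s)}\le\av{V_m(s)}-c_0ys$ on $[0,L]$. By Eq.~\eqref{eq:RS},
\[
2R\le\sup_{r\ge0}\left(ry^2-\tfrac12c_0yr^2\right)=O(y^3)\ .
\]
The quadratic term in Eq.~\eqref{eq:taylor} is positive. Thus $W(t)>f$ for
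small $y$, and $g>f$ by Theorem~\ref{th:criterion}. This proves part (a).

In the setting of part (b), Eq.~\eqref{eq:Vbound} gives $f=f_{TAP}$ for
$\beta\le\beta_3$. The preceding argument gives $g>f$ on $(\beta_2,\beta_3]$.
At $\beta=\beta_2$ we take $y<0$. For $m'$ close to $m$, Eq.~\eqref{eq:Vbound}
keeps $V'_{m'}$ below $\kappa$ by a fixed amount, so $R=O(y^4)$.
Equations~\eqref{eq:Wlower} and \eqref{eq:taylor} yield
$W(t)-f\ge\ell_3y^3/6+O(y^4)>0$. Hence $g>f_{TAP}$ at $\beta_2$. Both sides are
continuous in $\beta$, because $|H(\sigma)|\le\|J\|N/2$. The strict inequality
persists slightly below $\beta_2$, which proves part (b).

\subsection{Asymptotic behavior near saturation}

Let $m=1-2\epsilon$. We obtain a competing state by mixing the fully polarized
configuration with the zero-field Gibbs state. Concavity gives
$G_N(m)\ge2\epsilon\ln Z_N(0)-o(N)$. The limit of $N^{-1}\ln Z_N(0)$ is convex
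in $\beta$ and equals $\ln2+\beta^2/4$ for $\beta\le1$ \cite{ALR}. It is
therefore at least $\beta/2$, and $g\ge\epsilon\beta$.

To bound $f$ we take $\zeta\equiv0$ in Eq.~\eqref{eq:f}. At the optimal $x$ the
variable $U=\tanh(x+\sqrt L\lambda)$ has mean $m$, and the functional equals
$\E\mathcal S(U)+\sqrt L\,\E[(U-1)\lambda]$. We have $L\le4\beta^2\epsilon$ and
$\|1-U\|_{4/3}\le2\epsilon^{3/4}$. The inequalities of Jensen and H\"older give
\[
f\le\epsilon\ln(e/\epsilon)+6\beta\epsilon^{5/4}\ .
\]
The second assertion of part (c) follows for small $\epsilon$.

Now let $\beta\le\frac16\ln(1/\epsilon)$. Then $\beta<\beta_3$, so
$f=f_{TAP}$, $\eta=\artanh m$, and $A=L$. Consider the configurations with a
fraction $\epsilon'$ of negative spins, and put
$\delta=m\cdot\tau/N=2m(\epsilon-\epsilon')$. They satisfy
$|\tau|^2=N(1-q-2\delta)$. The sum of $e^{\eta\sum_i\tau_i}$ over them is at
most $e^{N(\mathcal S(m)-\mathcal K)}$, where
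\[
\mathcal K=\epsilon'\ln\frac{\epsilon'}\epsilon
+(1-\epsilon')\ln\frac{1-\epsilon'}{1-\epsilon}
\ge\max\left\{\frac{(\epsilon'-\epsilon)^2}{2\max(\epsilon,\epsilon')}\,,\
\epsilon'\ln\frac{\epsilon'}{e\epsilon}\right\}\ .
\]
We estimate their contribution to $Z_N(h^\circ)e^{-h^\circ\cdot m-\beta H(m)}$
with Eq.~\eqref{eq:recenter}. Note that $\epsilon<1/(8\beta^2)$.

If $\epsilon'\le1/(8\beta^2)$, the expected contribution is at most
$e^{N(f_{TAP}+\beta^2\delta^2-\mathcal K)}\le e^{Nf_{TAP}}$. If
$\epsilon'>1/(8\beta^2)$, then $\delta<0$ and
$|\tau|^2\le4(\epsilon'+\epsilon^2)N$. For small $\epsilon$, with probability
tending to one, all such configurations obey
\[
\beta H(\tau)/N\le5\beta\epsilon'
\le\epsilon'\ln\frac1{8e\beta^2\epsilon}\le\mathcal K\ .
\]
Their contribution is then at most $e^{N\mathcal S(m)}\le e^{Nf_{TAP}}$. There
are only $N+1$ values of $\epsilon'$. Markov's inequality gives
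$g\le f_{TAP}$, and part (c) is proved.

\section{Summary and conclusions}\label{sec:end}

We compared the classical and the hierarchical TAP free energies with the exact
Gibbs potential of the SK model. The potential has a thermodynamic limit at all
temperatures. It coincides with the hierarchical free energy precisely when the
function $W$ has its global maximum at the origin, and the hierarchical TAP
equations then give the conjugate fields.

For $|m_i|\le1/3$ this is so at every temperature. In that range the functional
of Refs.~\cite{Janis,CPS} is the unconstrained thermodynamic potential. For
$|m_i|\le1/\sqrt3$, Plefka's first condition is the exact boundary of
completeness of the classical theory. Beyond $1/\sqrt3$, a state with a
different overlap with $m$ can take over while both of Plefka's conditions
still hold. Adding hierarchical levels cannot repair this failure, since it can
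only decrease the value in Eq.~\eqref{eq:f}, which is already below $g$.

Our results have three limitations. First, the largest bound on $|m_i|$ that
guarantees $g=f$ at all temperatures lies in $[1/3,1/\sqrt3]$, and we have not
determined it. Second, we identified the value of the Gibbs potential, and make
no claim about the radius of convergence of Plefka's series. Third, the
theorems concern magnetizations chosen independently of the couplings. For
magnetizations correlated with the couplings we have only the one-sided bound
\eqref{eq:lower}.

\appendix

\section{Parisi formula with site-dependent spins}\label{app:parisi}

Let $\varpi_1,\dots,\varpi_n$ be finite positive measures with finite support
in $\mathbb R^\nu$. Assign each to a fraction $1/n$ of the sites, and take the
exponent of the Boltzmann weight to be $\beta\sum_{a\le\nu}H(\tau^a)$. Choose
symmetric $\nu\times\nu$ matrices $Y$ and $0\le Q_0\le\dots\le Q_K$, and
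numbers $0=\gamma_0<\gamma_1\le\dots\le\gamma_{K+1}=1$. Let $\lambda_l$ be
independent centered Gaussian vectors with covariances $\beta^2(Q_l-Q_{l-1})$,
where $Q_{-1}=0$. With $\E_l$ the average over $\lambda_l$, define
\begin{gather}
\Psi^j_K=\ln\int\exp\Big[\tau\cdot\sum_{l=0}^K\lambda_l
+\tau\cdot\big(Y-\tfrac12\beta^2Q_K\big)\tau\Big]d\varpi_j(\tau)\ ,\qquad
\Psi^j_{l-1}=\frac1{\gamma_l}\ln\E_le^{\gamma_l\Psi^j_l}\ ,\nonumber\\
\phi(Y)=\inf_{K,Q_l,\gamma_l}\bigg\{\frac1n\sum_j\E\Psi^j_0
+\frac{\beta^2}4\sum_{l=0}^K(\gamma_{l+1}-\gamma_l)
\operatorname{Tr}Q_l^2\bigg\}\ .\label{eq:phi}
\end{gather}
Let $Q^{ab}=\tau^a\cdot\tau^b/N$ be the self-overlap. If
$N\operatorname{Tr}(YQ-\beta^2Q^2/4)$ is added to the exponent, the free energy
per site converges to $\phi(Y)$. The infimum may be restricted to sequences
ending at the limiting mean self-overlap.

This is the Parisi formula for convex vector-spin models with self-overlap
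correction; see Ref.~\cite{ChenSelf}, Sec.~1.1 and Theorem~1.1, and also
Refs.~\cite{Panchenko,ChenMourrat}. It is stated there for identical sites and
covariance $N\xi$, with $\xi$ a convex function of the overlap matrix such that
$\xi$ and $\nabla\xi$ are increasing on positive semidefinite matrices. To
apply it, merge $n$ sites of different types into one spin in
$\mathbb R^{n\nu}$. Then $\xi(O)=\beta^2|\sum_jO^{jj}|^2/2n$, where $O^{jj}$
are the diagonal blocks of the overlap and $|\cdot|$ is the Frobenius norm.
This function has the required properties. Its gradient is block diagonal with
equal blocks, so the functional factorizes as in Eq.~\eqref{eq:phi}. Leftover
sites contribute $o(N)$, and Gaussian concentration gives convergence in
probability.

To remove the correction we write
$\beta^2\operatorname{Tr}Q^2/4=\max_Y\operatorname{Tr}(YQ-\kappa Y^2)$ and
restrict $Y$ to a fine finite net. The uncorrected free energy converges to
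\begin{equation}\label{eq:vector}
\mathcal F=\sup_Y\left[\phi(Y)-\kappa\operatorname{Tr}Y^2\right]
=\sup_Q\inf_Y\left[\phi(Y)-\operatorname{Tr}YQ
+\frac{\beta^2}4\operatorname{Tr}Q^2\right]\ .
\end{equation}
The second form follows because the convex function $\phi$ equals its double
Legendre transform.

We now derive Eq.~\eqref{eq:supW}. By Eq.~\eqref{eq:recenter} we need $\nu=1$
and spins $\tau=\pm1-m$ with weights $e^{(\eta+Am)\tau}$. Since $\tau^2\le4$,
we may impose $Q_K\le4$. For fixed $Y$, Eq.~\eqref{eq:Psi0} below shows that
$\E\Psi_0$ is then Lipschitz in $m$, uniformly in the variational parameters.
The free energy per site is uniformly continuous in $\|m-m'\|_1/N$ when $\|J\|$
is bounded. Approximation by finitely many types thus extends
Eqs.~\eqref{eq:phi} and \eqref{eq:vector} to any $\mu$, with the average over
types replaced by $\av\cdot$. The slopes of $\phi$ lie in $[0,4]$, so only
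$Q\in[0,4]$ contributes.

Fix such a $Q$. We may assume $Q_K\ge Q$, because an extra level with
$\gamma=1$ does not change the functional. Put
\[
t=L-\beta^2Q\ ,\qquad s_l=t+\beta^2Q_l\ ,\qquad L'=s_K\ge L\ ,\qquad
b=Y-\tfrac12\beta^2Q_K\ .
\]
Let $\zeta=0$ on $[t,s_0)$ and $\zeta=\gamma_l$ on $[s_{l-1},s_l)$, and let
$\Phi_\zeta$ have the terminal point $L'$. Since $\tau^2=1-m^2-2m\tau$,
\[
\Psi_K=\ln2\cosh x-mx+b(1-m^2)\quad\text{at}\quad
x=\eta+(A-2b)m+\sum_l\lambda_l\ .
\]
The recursion for $\Psi_l$ solves the Parisi equation. With
$\bar z_s=\int_s^{L'}\zeta$, the solution with terminal value $\ln2\cosh x-mx$
is $\Phi_\zeta(s,x-m\bar z_s)-mx+m^2\bar z_s/2$. Setting $y=A-2b-\bar z_t$ we
obtain
\begin{equation}\label{eq:Psi0}
\E\Psi_0=\Phi_\zeta(t,\eta+ym)-m(\eta+ym)-\tfrac12m^2\bar z_t+b(1-m^2)\ .
\end{equation}
The last term in Eq.~\eqref{eq:phi} equals
$\beta^2Q_K^2/4-\frac\kappa2\int_t^{L'}(s-t)\zeta\,ds$. We add
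$-YQ+\beta^2Q^2/4$ and use $1-q-Q=\kappa t$. The result is
\begin{equation}\label{eq:Wext}
\av{\Phi_\zeta(t,\eta+ym)-m(\eta+ym)}+\frac{\kappa t}2(A-y)
-\frac12\int_t^{L'}(q+\kappa s)\zeta\,ds+\frac\kappa4(L'-L)^2\ .
\end{equation}

For any $L'\ge L$ and any order parameter, raising $\zeta$ to one on $[L,L']$
does not increase Eq.~\eqref{eq:Wext}. Indeed, by Eq.~\eqref{eq:tangent} it
raises $\Phi_\zeta$ by at most $\frac12\int_L^{L'}(1-\zeta)\,ds$, whereas
$q+\kappa s\ge1$ on that interval. After this change Eq.~\eqref{eq:Wext}
reduces exactly to Eq.~\eqref{eq:W}. Its infimum is therefore $W(t)$. Finally,
the values of $t$ with $Q>4$ have $q+\kappa t/2<-1$. For them $W(t)=-\infty$,
as $y\to-\infty$ shows. This proves Eq.~\eqref{eq:supW}.

\section{Stationarity and shape of the solution of the Parisi equation}
\label{app:pde}

Let $dX=\zeta\,\Phi_x(s,X)\,ds+dB$ with $X_t=x$, and put $U_s=\Phi_x(s,X_s)$.
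It\^o's formula gives
\begin{equation}\label{eq:ito}
dU=\Phi_{xx}\,dB\ ,\qquad
d\Phi_{xx}=-\zeta\Phi_{xx}^2\,ds+\Phi_{xxx}\,dB\ .
\end{equation}
The representation of Auffinger and Chen \cite{AC2} states that
\[
\Phi_\zeta(t,x)=\max_{|u|\le1}\E\left[\ln2\cosh\Big(x+\int_t^L\zeta u\,ds
+B_L-B_t\Big)-\frac12\int_t^L\zeta u^2\,ds\right]\ ,
\]
where $u$ is an adapted control, and that $U$ is optimal. Use $U$ as a control
for another pair $(\zeta',x')$ and bound $\ln\cosh$ by its tangent at $X_L$.
Since $U$ is a martingale,
\begin{equation}\label{eq:tangent}
\Phi_{\zeta'}(t,x')\ge\Phi_\zeta(t,x)+U_t(x'-x)
+\frac12\int_t^L(\zeta'-\zeta)\,\E U_s^2\,ds\ .
\end{equation}

Now start the diffusion at $t=0$ and $x=\eta(m)$. Define
$V_m(s)=\E U_s^2-m^2$ and $\Theta(r)=\int_0^r(\av{V_m}-\kappa s)\,ds$. By
Eq.~\eqref{eq:tangent}, $\Theta'/2$ is a subgradient of the functional in
Eq.~\eqref{eq:f}. It is continuous in $\zeta$, and hence is the derivative. We
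set $\zeta(L)=1$ and view $\zeta$ as a distribution function on $[0,L]$.
Integration by parts shows that $\zeta$ is a minimizer if and only if $d\zeta$
is carried by the maximizers of $\Theta$. For $\zeta\equiv1$ this is
Eq.~\eqref{eq:RS}.

We have $\Theta'(0)=0$ and $\Theta'(L)<0$, so $\Theta'$ vanishes on the support
of $d\zeta_*$. Suppose that the lowest point $s_0$ of this support were
positive. On $[0,s_0]$ the process $\Phi_{xx}$ would be a martingale with
strictly increasing second moment $V_m'$. Then $\Theta'$ would be strictly
convex and zero at both ends. This would give $\Theta(s_0)<\Theta(0)$, a
contradiction. Thus the origin maximizes $\Theta$, and
$\Theta''(0)=\av{\chi^2}-\kappa\le0$. Next, Eq.~\eqref{eq:ito} gives
\[
\chi(m)=1-\E U_L^2+\int_0^L\zeta\,d\,\E U_s^2
=\int_{[0,L]}\left(1-\E U_s^2\right)d\zeta(s)\le1-m^2\ .
\]
On the support of $d\zeta_*$ we have $\av{1-\E U_s^2}=\kappa(L-s)$. Hence
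$\av\chi=\kappa A$, and Eq.~\eqref{eq:stat} is proved.

It remains to prove Eq.~\eqref{eq:shape} for a step function $\zeta$. Its first
relation is Eq.~\eqref{eq:pde}, differentiated twice and written in the
variable $u=\Phi_x$. On an interval where $\zeta$ is constant, put
$j=p_u-\zeta$ and $k=p_{uu}$. Differentiating $\partial_sC=C^2j$ in $u$ we find
\begin{align}
-\partial_sj&=\tfrac12C^2j_{uu}-4Cp\,j_u+(4p^2-2Cp_u)\,j\ ,\label{eq:j}\\
-\partial_sk&=\tfrac12C^2k_{uu}-6Cp\,k_u+(12p^2-6Cp_u-2Cj)\,k+12pp_uj\ .
\label{eq:k}
\end{align}

To justify the maximum principle we return to the variable $x$. For $n\ge2$ the
derivative $\partial_x^n\Phi$ solves a linear parabolic equation with bounded
drift and potential. Its source is quadratic in the derivatives of orders two
to $n-1$, and its terminal value is $O(e^{-2|x|})$. The Feynman-Kac formula and
induction give $\partial_x^n\Phi=O(e^{-2|x|})$. Equation~\eqref{eq:ito} also
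gives $\Phi_{xx}\ge\E\cosh^{-2}X_L\ge\text{const}\cdot e^{-2|x|}$. Thus
$p=-\Phi_{xxx}/2\Phi_{xx}$ and its $x$-derivatives are bounded, and $j$ and $k$
grow at most exponentially. We have $C\partial_u=\partial_x$, and the
$s$-derivative at fixed $u$ is $\partial_s+(\zeta u-p)\partial_x$.
Equations~\eqref{eq:j} and \eqref{eq:k} are therefore uniformly parabolic in
$x$, backward in $s$, with bounded coefficients.

At $s=L$ we have $C=1-u^2$, so $j=1-\zeta\ge0$ and $k=0$. The maximum principle
for Eq.~\eqref{eq:j} preserves $j\ge0$. Hence $p_u\ge0$, and $p\ge0$ for
$u\ge0$. The source in Eq.~\eqref{eq:k} is then nonnegative on $x\ge0$, and
$k=0$ at $x=0$ by symmetry. The maximum principle on the half-line preserves
$k\ge0$. When $s$ decreases through a jump of $\zeta$, the function $j$
increases by a constant and $k$ is unchanged. Induction over the steps proves
Eq.~\eqref{eq:shape}.

\end{document}
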